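\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Error estimates for transport equations with Sobolev velocity]{Error estimates for transport equations with Sobolev velocity. Schemes without a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spectral, finite element and discontinuous Galerkin discretizations of the transport equation are stable in $L^2$ but obey no maximum principle. We establish rates of convergence for these methods when the velocity is divergence-free and merely of class $L^1_tW^{1,p}_x$. For $p\ge2$, the $L^2$ error is of order $|\log h|^{-p/2}$, and no trial space of comparable dimension permits a better rate. For $\frac{2d}{d+1}\le p<2$, where the DiPerna--Lions commutator estimate is unavailable, we obtain the rate $|\log h|^{-(p-1)/2}$. The proof rests on a quantitative stability estimate for sign-changing $L^2$ solutions, which holds for every $p$ for which such solutions are unique.
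\end{abstract}
\maketitle

\section{Introduction}

Let $\T^d=\R^d/\Z^d$ with $d\ge2$. We study the numerical approximation of the transport equation
\begin{equation}\label{eq:T}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad \theta(0)=\theta_0,
\end{equation}
on $[0,T]\times\T^d$. Of the velocity field we only ask that
\begin{equation}\label{eq:u}
\div u=0,\qquad \int_0^T\|u\|_{W^{1,p}}\dd t\le\Lambda
\end{equation}
for some $p\in(1,\infty)$ and $\Lambda<\infty$. With $p=2$, this is the information that the energy inequality provides for a viscous incompressible fluid. By the theory of DiPerna and Lions \cite{DL}, each bounded datum launches a unique bounded solution. It belongs to $C([0,T];L^2)$ and satisfies
\begin{equation}\label{eq:cons}
\|\theta(t)\|_{L^2}=\|\theta_0\|_{L^2},\qquad \|\theta(t)\|_{L^\infty}=\|\theta_0\|_{L^\infty}.
\end{equation}

The question we address is how fast the standard Galerkin methods converge to this solution. The classical error analysis, see for instance \cite{JP}, needs Sobolev regularity of $\theta$. Under \eqref{eq:u}, all such regularity can be lost at once \cite{ACM2}, and only a logarithmic modulus of continuity survives \cite{CDL,BN}.

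For monotone schemes, a quantitative theory exists nevertheless. Boyer \cite{Bo} proved convergence of the upwind finite volume scheme, Schlichting and Seis \cite{SS1,SS2} estimated its error in a logarithmic Kantorovich--Rubinstein distance, and Ben Belgacem and Jabin \cite{BJ} derived compactness estimates on Cartesian grids. Less is known about methods of higher order, whose only a priori bound is in $L^2$. Walkington \cite{W} showed that the discontinuous Galerkin method converges if $p=2$. Further convergence theorems are due to Soga \cite{So} for finite differences and to Bouck and Walkington \cite{BW} for Galerkin methods with vanishing diffusion. The problem of finding a rate is raised explicitly in \cite{So} for the schemes considered there. To our knowledge, no rate is available under \eqref{eq:u} for spectral methods, for continuous finite elements, or for discontinuous elements of positive degree.

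These three methods can be treated together. Let $\Omega$ be either $\T^d$ or a polyhedral Lipschitz subdomain outside of which $u$ and $\theta_0$ vanish. We are given a finite-dimensional space $V_h\subset L^2(\Omega)$, whose elements are extended by zero, and a subspace $W_h\subset V_h\cap W^{1,\infty}(\Omega)$ such that
\begin{equation}\label{eq:G1}
\min_{\zeta_h\in W_h}\|\zeta-\zeta_h\|_{W^{1,\infty}(\Omega)}\le C_1h\|\zeta\|_{C^{d+2}}\qquad\text{for all }\zeta\in C^\infty(\T^d).
\end{equation}
Advection is discretized by bilinear forms $\mathcal A_h(t;\cdot,\cdot)$ on $V_h$, integrable in $t$, with
\begin{equation}\label{eq:G2}
\mathcal A_h(t;v,v)\ge0,\qquad \mathcal A_h(t;v,\zeta_h)=-\int_\Omega v\,u\cdot\nabla\zeta_h\dd x\qquad\text{for }v\in V_h,\ \zeta_h\in W_h.
\end{equation}
In the Fourier--Galerkin method, $V_h=W_h$ consists of the trigonometric polynomials of degree at most $1/h$. In the discontinuous Galerkin method, $V_h$ consists of the piecewise polynomials of any degree $\ge1$ on a shape-regular simplicial mesh of size $h$, the space $W_h$ consists of the continuous ones, and
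\[
\mathcal A_h(t;v,z)=-\sum_K\int_Kv\,u\cdot\nabla z\dd x+\sum_F\int_F\big(u\cdot\mathbf n\,\{v\}+\kappa|u\cdot\mathbf n|\,[v]\big)[z]\dd S .
\]
Here $K$ runs over the cells and $F$ over the interior faces, $\{v\}$ is the mean of the two traces, and $[v]$ is the trace from the cell with outer normal $\mathbf n$ minus the other one. Any $\kappa\ge0$ is allowed, since $\mathcal A_h(t;v,v)=\kappa\sum_F\int_F|u\cdot\mathbf n|[v]^2\dd S$. The values $0$ and $\frac12$ give the central and the upwind flux. Restricting to $W_h$ yields the continuous finite element method.

Given times $0=t_0<t_1<\dots\le T$ and $\mu\in[\frac12,1]$, let $\theta_h^0$ be the $L^2$ projection of $\theta_0$ onto $V_h$, and let $\theta_h^n\in V_h$ be the unique solution of
\begin{equation}\label{eq:scheme}
\int_\Omega(\theta_h^n-\theta_h^{n-1})v\dd x+\int_{t_{n-1}}^{t_n}\mathcal A_h\big(t;\mu\theta_h^n+(1-\mu)\theta_h^{n-1},v\big)\dd t=0\qquad\text{for all }v\in V_h.
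\end{equation}
This includes the implicit Euler and the Crank--Nicolson method. We measure the time step by $\tau=\max_n\int_{t_{n-1}}^{t_n}\|u\|_{L^2}\dd t$, and the datum by
\[
\|f\|_X=\|f\|_{L^\infty}+\sup_{0<|z|\le1/2}\big|\log|z|\big|^{p/2}\|f(\cdot+z)-f\|_{L^2}.
\]
This norm is finite for bounded functions in $BV$ or in $H^s$ with $s>0$. Our main result is the following error estimate.

\begin{theorem}\label{T1}
Let $\frac{2d}{d+1}\le p<\infty$, assume \eqref{eq:u}, \eqref{eq:G1} and \eqref{eq:G2}, and set
\begin{equation}\label{eq:a}
a=\frac p2\quad\text{if }p\ge2,\qquad\qquad a=\frac{p-1}2\quad\text{if }p<2.
\end{equation}
There is a constant $C=C(d,p,\Lambda,C_1)$ such that, whenever $h+\tau\le\frac12$,
\[
\max_n\|\theta_h^n-\theta(t_n)\|_{L^2}\le\frac{C}{|\log(h+\tau)|^{a}}\,\|\theta_0\|_X .
\]
\end{theorem}

No relation between $h$ and $\tau$ is required. The proof uses nothing about the scheme besides $L^2$ stability and weak consistency, and it shows that the exponent doubles if the error is tested against a function in $X$; see Proposition \ref{P1}.

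Slow as it is, the rate cannot be improved for $p\ge2$. It already bounds the worst-case error of best approximation from below.

\begin{theorem}\label{T2}
Let $p\in(1,\infty)$ and $T=\Lambda=1$. There is a constant $c=c(d,p)>0$ with the following property. For every subspace $V\subset L^2(\T^d)$ of finite dimension $n\ge2$, there are a field $u$ satisfying \eqref{eq:u} and a datum with $\|\theta_0\|_X\le1$ such that
\[
\dist_{L^2}(\theta(1),V)\ge c\,(\log n)^{-p/2}.
\]
\end{theorem}

Thus, if $\dim V_h$ grows at most polynomially in $1/h$ and $\tau$ is bounded by a power of $h$, the rate in Theorem \ref{T1} is optimal for $p\ge2$. For $p<2$ it misses the lower bound by a factor $|\log h|^{1/2}$, and we do not know the best exponent.

The difficulty for $p<2$ is that the product of $\nabla u$ with an $L^2$ function need not be integrable, so that the commutator lemma of \cite{DL} does not apply. Even the uniqueness of sign-changing $L^2$ solutions was settled only recently. Huysmans \cite{H} proved it for $p\ge\frac{2d}{d+1}$, and Colombo and Sorella \cite{CS} independently reached the same range under different assumptions in time. These are qualitative results. Theorem \ref{T1} will be deduced from a quantitative version, which concerns the perturbed equation
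\begin{equation}\label{eq:rho}
\partial_t\rho+\div(u\rho)=\div j,\qquad\rho(0)=0.
\end{equation}
To state it, we fix a smooth radial probability density $\psi$ supported in the unit ball, and we write $\psi_k=2^{kd}\psi(2^k\cdot)$.

\begin{theorem}\label{T3}
Let $\frac{2d}{d+1}\le p<\infty$, assume \eqref{eq:u}, and let $a$ be given by \eqref{eq:a}. Let $\rho:[0,T]\to L^2(\T^d)$ be a weakly continuous distributional solution of \eqref{eq:rho} with $j\in L^1((0,T)\times\T^d)$. Then
\[
\|\rho(t)*\psi_N\|_{L^1}\le CN^{-a}\Big(\|\rho\|_{L^\infty L^2}+2^{C_0N}\|j\|_{L^1}\Big)
\]
for all $t\in[0,T]$ and all integers $N\ge1$, with constants $C=C(d,p,\Lambda)$ and $C_0=C_0(d,p)\ge1$.
\end{theorem}

Taking $j=0$ and $N\to\infty$ gives uniqueness. In view of the counterexamples of Bru\`e, Colombo and Kumar \cite{BCK}, no such estimate can therefore hold for $p<\frac{2d}{d+1}$. Whether the schemes themselves converge for those $p$ remains open.

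For $p=2$, estimates of this kind are due to Seis \cite{Se} and to Huysmans and Said \cite{HS}. They reflect the fact that the DiPerna--Lions commutators can be summed over scales, which was derived from Christ--Journ\'e estimates in \cite{L,HS} and from Littlewood--Paley square functions by Meyer and Seis \cite{MS}. We reach the exponent $p/2$ by iterating this fact through a chain of Lebesgue spaces.

For $p<2$ we use a device of Huysmans \cite{H}: a radial test function is transported by a regularized field, and those of its level spheres that get strongly distorted are discarded. We add three ingredients. First, we split $u$, independently of the solution, into a smooth part, a sum of bumps and an $L^2$ remainder, and show that the last two are small at most scales. Second, we prove that the transported test function stays $H^1$-close to $\psi$ for short times. Third, we restart it $N$ times and control all restarting errors by one square function of $\rho$.

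\medskip

\emph{Organization of the paper.} Section \ref{S2} collects the tools from harmonic analysis, including the splitting of the velocity. Theorem \ref{T3} is proved in Section \ref{S3}, and Theorems \ref{T1} and \ref{T2} in Section \ref{S4}.

\medskip

\emph{Notation.} By $f\lesssim g$ we mean $f\le Cg$, with $C$ depending at most on $d$, $p$, $\Lambda$ and $C_1$. Functions on $\T^d$ are identified with periodic functions on $\R^d$. The ball of radius $r$ about the origin is $B_r$, and $M$ is the Hardy--Littlewood maximal operator. Except in the proof of Theorem \ref{T2}, we assume $p\ge\frac{2d}{d+1}$.

\section{Mollification and Littlewood--Paley estimates}\label{S2}

Our range of $p$ is the one in which $W^{1,p}(\T^d)$ embeds into $H^{1/2}(\T^d)$. In particular, $u\in L^1L^2$ and $\|u(\cdot+z)-u\|_{L^2}\lesssim|z|^{1/2}\|u\|_{W^{1,p}}$. For a probability density $K$ supported in $\overline{B_\varepsilon}$, the Cauchy--Schwarz inequality thus gives
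\begin{equation}\label{eq:M1}
\|u\,(K*f)-K*(uf)\|_{L^1}\lesssim\varepsilon^{1/2}\|u\|_{W^{1,p}}\|f\|_{L^2}.
\end{equation}
Since $\|\nabla\psi_N\|_{L^1(\R^d)}\lesssim2^N$, we also have
\begin{equation}\label{eq:M2}
\|f*\psi_N-f*K*\psi_N\|_{L^1}\lesssim2^N\varepsilon\|f\|_{L^1}.
\end{equation}

We first recall the regularity of the exact solution. The argument is that of Crippa and De Lellis \cite{CDL}; see also \cite{BN}.

\begin{lemma}\label{L1}
For all $t\in[0,T]$ it holds that $\|\theta(t)\|_X\lesssim\|\theta_0\|_X$.
\end{lemma}

\begin{proof}
By the stability theorem of \cite{DL}, we may assume that $u$ is smooth in space. Let $\|\theta_0\|_X=1$ and write $\theta(t)=\theta_0\circ Y$, where the inverse flow $Y$ preserves measure. The inequality $|u(x)-u(y)|\lesssim|x-y|(M\nabla u(x)+M\nabla u(y))$ and Gronwall's lemma yield
\[
|Y(x)-Y(y)|\le e^{F(x)+F(y)}|x-y|,\qquad\|F\|_{L^p}\lesssim1,
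\]
where $F$ is a multiple of the integral of $M\nabla u$ along trajectories.

By \eqref{eq:cons}, it suffices to consider $|z|\le\frac1{16}$. Mollifying $\theta_0$ at scale $|z|^{1/4}$ gives a function $f$ with $|f|\le1$, $|\nabla f|\lesssim|z|^{-1/4}$ and $\|f-\theta_0\|_{L^2}\lesssim|\log|z||^{-p/2}$. The set where $F(x)+F(x+z)>\frac12|\log|z||$ has measure $\lesssim|\log|z||^{-p}$. On its complement, $|f(Y(x+z))-f(Y(x))|\lesssim|z|^{1/4}$. Together, these bounds give $\|\theta(t,\cdot+z)-\theta(t)\|_{L^2}\lesssim|\log|z||^{-p/2}$.
\end{proof}

In the rest of this section, time is frozen. Averaging a mollifier over $n$ dyadic scales reduces its commutator by a factor $n$. This observation is taken from \cite{L,HS}.

\begin{lemma}\label{L2}
Let $K_n=\frac1n\sum_{k=n}^{2n-1}\psi_k$, let $1<q\le2$, and suppose that $\frac1s=\frac1p+\frac1q\le1$. Then
\[
\big\|\div\big(u\,(K_n*f)-K_n*(uf)\big)\big\|_{L^s}\le\frac{C(d,p,q)}n\|\nabla u\|_{L^p}\|f\|_{L^q}.
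\]
\end{lemma}

\begin{proof}
We use the following theorem of Seeger, Smart and Street \cite{SSS}, which extends \cite{CJ}. If a kernel $\Phi$ on $\R^d$ satisfies $|\widehat\Phi|\le1$ and $|\Phi(z)|+|z||\nabla\Phi(z)|\le|z|^{-d}$, then
\[
T_\Phi(g,f)(x)=\int_{\R^d}\Phi(x-y)\Big(\int_0^1g(y+\lambda(x-y))\dd\lambda\Big)f(y)\dd y
\]
maps $L^p\times L^q$ to $L^s$, with a norm that depends only on $d$, $p$ and $q$.

Because $\div u=0$, the function to be estimated equals
\[
\int_{\R^d}(u(x)-u(y))\cdot\nabla K_n(x-y)f(y)\dd y=\frac1n\sum_{i,l}T_{\Phi_{il}}(\partial_lu_i,f)(x),\qquad\Phi_{il}=n\,\partial_i(z_lK_n).
\]
Each $\Phi_{il}$ is a sum of distinct dyadic $L^1$-dilates of the mean-zero test function $\partial_i(z_l\psi)$. It therefore satisfies the kernel bounds up to a constant independent of $n$. As the kernels are supported in $B_1$, the periodic estimate follows by cutting off $\nabla u$ and $f$ outside a large ball.
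\end{proof}

For $p<2$, two square function estimates take the place of Lemma \ref{L2}. The first one concerns the local oscillation of a function in a negative norm,
\[
\omega_k[f](x)=\big\|f(x+2^{-k}\,\cdot)-(f*\psi_k)(x)\big\|_{H^{-1}(B_3)} .
\]

\begin{lemma}\label{L3}
It holds that $\sum_{k\ge1}\|\omega_k[f]\|_{L^2}^2\lesssim\|f\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Let $E_\xi(y)=e^{2\pi i\xi\cdot y}-\widehat\psi(\xi)$. Parseval's identity for Hilbert space valued functions gives
\[
\|\omega_k[f]\|_{L^2}^2=\sum_{\xi\in\Z^d}|\widehat f(\xi)|^2\,\|E_{2^{-k}\xi}\|_{H^{-1}(B_3)}^2 .
\]
We have $\|E_\xi\|_{H^{-1}(B_3)}\lesssim\min\{|\xi|,|\xi|^{-1}\}$. The first bound follows from $\widehat\psi(0)=1$, and the second from an integration by parts and the decay of $\widehat\psi$. It remains to sum over $k$.
\end{proof}

The second estimate concerns the velocity. Let $S_k$ be the convolution with $2^{kd}\varphi(2^k\cdot)$, where $\widehat\varphi$ is smooth, radial, supported in $B_1$ and equal to one on $B_{1/2}$. From now on, $u_l=(S_l-S_{l-1})u$ denotes the $l$-th Littlewood--Paley block. We set
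\[
H_l=2^lMu_l,\qquad H=\Big(\sum_{l\ge1}H_l^2\Big)^{1/2}.
\]
The Littlewood--Paley theorem and the Fefferman--Stein inequality, see \cite{G}, imply that
\begin{equation}\label{eq:LP}
\|H\|_{L^p}\lesssim\|\nabla u\|_{L^p}.
\end{equation}

Let $\mathcal Q_l$ be the family of closed cubes in $\R^d$ with side $2^{1-l}$ and center in $2^{-l}\Z^d$. Let $\{\chi_Q\}_{Q\in\mathcal Q_l}$ be a subordinate partition of unity, obtained by translating and rescaling one smooth nonnegative function. For $Q\in\mathcal Q_l$ we define $G_Q=\sup_Q(2^l|u_l|+|\nabla u_l|)$. Since $u_l=S_{l+1}u_l$ and $\varphi$ is a Schwartz function,
\begin{equation}\label{eq:GH}
G_Q\lesssim H_l(x)\qquad\text{for all }x\in Q.
\end{equation}

Suppose now that $p<2$, and put $\gamma=\frac2{2-p}$. The assumption $p\ge\frac{2d}{d+1}$ is equivalent to
\begin{equation}\label{eq:gamma}
d-1\le\gamma(p-1),
\end{equation}
and also to $\gamma\ge d+1$. For $l>k$, we call a cube $Q\in\mathcal Q_l$ \emph{$k$-strong} if
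\[
G_Q>2^{\gamma(l-k)}\|\nabla u\|_{L^p},
\]
and we denote the family of these cubes by $\mathcal Q_l^k$. Bernstein's inequality gives $G_Q\lesssim2^{ld/p}\|\nabla u\|_{L^p}$, so $\mathcal Q_l^k$ is empty once $l$ exceeds a bound that depends only on $k$, $d$ and $p$. We split
\begin{equation}\label{eq:split}
u=S_ku+v^k+w^k,\qquad v^k=\sum_{l>k}\sum_{Q\in\mathcal Q_l^k}\chi_Qu_l,\qquad w^k=\sum_{l>k}\sum_{Q\in\mathcal Q_l\setminus\mathcal Q_l^k}\chi_Qu_l .
\end{equation}
The size of $v^k$ is measured by the normalized sum of the amplitudes of its bumps,
\[
\nu^k=2^{-kd}\sum_{l>k}\ \sum_{Q\in\mathcal Q_l^k/\Z^d}2^{k-l}G_Q .
\]

\begin{lemma}\label{L4}
Let $\frac{2d}{d+1}\le p<2$, and let $\mathcal K$ be a set of $N$ positive integers. Then
\[
\frac1N\sum_{k\in\mathcal K}2^k\|w^k\|_{L^2}\lesssim N^{-\frac{p-1}2}\|\nabla u\|_{L^p},\qquad\frac1N\sum_{k\in\mathcal K}\nu^k\lesssim N^{-(p-1)}\|\nabla u\|_{L^p}.
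\]
\end{lemma}

\begin{proof}
By homogeneity, we may assume $\|\nabla u\|_{L^p}=1$. For $0<\sigma\le2$ and $i\ge1$, H\"older's inequality gives
\begin{equation}\label{eq:avg}
\frac1N\sum_{k\in\mathcal K}H_{k+i}^\sigma\le N^{-\sigma/2}H^\sigma .
\end{equation}

We start with $w^k$. By \eqref{eq:GH}, the definition of strong cubes and the identity $\gamma(2-p)=2$,
\[
2^k|w^k|\lesssim\sum_{i\ge1}2^{-i}\min\{H_{k+i},2^{\gamma i}\}\le\sum_{i\ge1}H_{k+i}^{p-1}\min\{2^{-i}H^{2-p},2^i\}.
\]
Minkowski's inequality and \eqref{eq:avg} with $\sigma=2p-2$ then yield
\[
\Big(\frac1N\sum_{k\in\mathcal K}4^k|w^k|^2\Big)^{1/2}\lesssim N^{-\frac{p-1}2}H^{p-1}\sum_{i\in\Z}\min\{2^{-i}H^{2-p},2^i\}\lesssim N^{-\frac{p-1}2}H^{p/2}.
\]
The first estimate follows by taking $L^2$ norms and using \eqref{eq:LP} and the Cauchy--Schwarz inequality in $k$.

For the second one, let $\sigma=\max\{1,2p-2\}$, so that $1\le\sigma<p$. Consider $Q\in\mathcal Q_l^k$ and write $l=k+i$. Using \eqref{eq:gamma} and $G_Q>2^{\gamma i}$, we find
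\[
2^{-kd}2^{k-l}G_Q=2^{-ld}2^{(d-1)i}G_Q\le2^{-ld}2^{\gamma(p-\sigma)i}G_Q^\sigma .
\]
Moreover, \eqref{eq:GH} shows that $2^{\gamma i}\le CH$ on $Q$. As the cubes of one generation have bounded overlap, we infer
\[
\nu^k\lesssim\int_{\T^d}\ \sum_{i\ge1:\ 2^{\gamma i}\le CH}2^{\gamma(p-\sigma)i}H_{k+i}^\sigma\dd x .
\]
We average over $k$ by means of \eqref{eq:avg} and sum the geometric series. The result is bounded by $N^{-\sigma/2}\int H^p\dd x\lesssim N^{-(p-1)}$.
\end{proof}

\section{Stability estimates. Proof of Theorem \ref{T3}}\label{S3}

Equation \eqref{eq:rho} is linear in $(\rho,j)$. It is therefore enough to show that
\begin{equation}\label{eq:goal}
\|\rho(t)*\psi_N\|_{L^1}\lesssim N^{-a}\qquad\text{if}\quad\|\rho\|_{L^\infty L^2}\le1\quad\text{and}\quad\|j\|_{L^1}\le2^{-C_0N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}. Part 1: The case $p\ge2$]
Write $\frac p2=L-1+\vartheta$ with an integer $L\ge1$ and $\vartheta\in(0,1]$. Let $R=8(d+1)$, $C_0=R^{L+1}$, and $n_l=R^{L+1-l}N$ for $0\le l\le L$. Starting from $(\rho_0,j_0)=(\rho,j)$, we mollify at successively coarser scales,
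\[
\rho_l=K_{n_l}*\rho_{l-1},\qquad j_l=K_{n_l}*j_{l-1}+u\rho_l-K_{n_l}*(u\rho_{l-1}).
\]
Each pair $(\rho_l,j_l)$ solves \eqref{eq:rho}, and $\|\rho_l\|_{L^\infty L^2}\le1$. By \eqref{eq:M1} and induction, $\|j_l\|_{L^1}\lesssim2^{-n_l/2}$. Consequently,
\[
\|\div(K_{n_l}*j_{l-1})\|_{L^1L^\infty}\lesssim2^{2(d+1)n_l}2^{-n_{l-1}/2}=2^{-n_{l-1}/4}\le2^{-N}.
\]
For $l\ge1$, the function $\rho_l$ is smooth in space. Since $\div u=0$, it satisfies $\|\rho_l\|_{L^\infty L^s}\le\|\div j_l\|_{L^1L^s}$ for every $s\ge1$. For exponents $q$ and $s$ as in Lemma \ref{L2}, we thus obtain
\begin{equation}\label{eq:step}
\|\rho_l\|_{L^\infty L^s}\lesssim\frac1N\|\rho_{l-1}\|_{L^\infty L^q}+2^{-N}.
\end{equation}

Define $q_l$ by $\frac1{q_l}=\frac12+\frac{l-1+\vartheta}p$, so that $q_L=1$. We use \eqref{eq:step} with $l=1$ and $q=2$, and interpolate with the $L^2$ bound, to get $\|\rho_1\|_{L^\infty L^{q_1}}\lesssim N^{-\vartheta}$. We then use it with $(q,s)=(q_{l-1},q_l)$ for $l=2,\dots,L$, and arrive at
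\[
\|\rho_L\|_{L^\infty L^1}\lesssim N^{-(L-1+\vartheta)}=N^{-p/2}.
\]
Finally, $\rho_L$ is the convolution of $\rho$ with a probability density supported in a ball of radius $L2^{-RN}$. Hence \eqref{eq:goal} follows from \eqref{eq:M2}.
\end{proof}

For $p<2$, we need test functions that are transported exactly by the first two fields in \eqref{eq:split}. We construct them at unit scale. On a time interval $I=[t_-,t_+]$, consider a finite sum
\[
b=b_0+\sum_\beta v_\beta
\]
of vector fields in $L^1(I;C_b^2(\R^d))$. We assume that
\[
\div b_0=0,\qquad b_0(t,0)=0,\qquad|\nabla b_0(t,\cdot)|\le G(t)\quad\text{on }B_3 .
\]
We further assume that $v_\beta(t,\cdot)$ is supported in a closed cube $Q_\beta(t)$ of side $\ell_\beta$, which is translated continuously in time, and that $|v_\beta|+\ell_\beta|\nabla v_\beta|\le A_\beta(t)$. We set
\[
g=\int_IG\dd t,\qquad\alpha=\int_I\sum_\beta A_\beta\dd t .
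\]
The quantity $\alpha$ gives no control on the Lipschitz constant of $b$, as the $\ell_\beta$ may be arbitrarily small.

\begin{lemma}\label{L5}
There is a constant $c_*=c_*(d)\in(0,\frac18)$ such that the following holds if $g,\alpha\le c_*$. The equation $\partial_t\phi+b\cdot\nabla\phi=0$ has a continuous solution on $I\times\R^d$ that is supported in $I\times B_2$, is Lipschitz in space, and satisfies
\[
\|\nabla\phi(t)\|_{L^\infty}\lesssim1,\qquad\|\phi(t)-\psi\|_{H^1}\lesssim g+\sqrt\alpha,\qquad\int_{\R^d}\phi(t)\dd y\ge\frac12
\]
for all $t\in I$.
\end{lemma}

The selection of radii in the first step below is the argument of Huysmans \cite[Lemmas 2.4--2.6]{H}, adapted to our splitting.

\begin{proof}
Let $Y_t$ and $Y_t^0$ be the flows of $b$ and $b_0$ that start at time $t_-$. They are bi-Lipschitz $C^1$ diffeomorphisms. While it is in $B_3$, a trajectory of either flow covers a total distance of at most $3g+\alpha<\frac12$. In particular, $Y_t(\overline{B_1})\subset B_2$.

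\medskip

\emph{Selection of good radii.} Let $f_t=|Y_t^{-1}|$. For $s\in[0,1]$, the transported sphere $Y_t(\partial B_s)$ meets $Q_\beta(t)$ precisely if $s$ lies in the interval $J_\beta(t)=f_t(Q_\beta(t))$. We define
\[
\Gamma(t,s)=\int_{t_-}^t\sum_\beta\frac{A_\beta(t')}{\ell_\beta}\mathbf 1_{J_\beta(t')}(s)\dd t',\qquad\mathcal G_t=\{s\in[0,1]:\Gamma(t,s)\le1\}.
\]
Along the trajectory of a point $y\in\overline{B_1}$, the integral of $\sum_\beta|\nabla v_\beta|$ up to time $t$ is at most $\Gamma(t,|y|)$. Gronwall's lemma and $\div b_0=0$ therefore give
\begin{equation}\label{eq:DY}
|DY_t(y)^{-1}-\mathrm{Id}|\lesssim g+\Gamma(t,|y|),\qquad|\det DY_t(y)-1|\lesssim\Gamma(t,|y|)\qquad\text{if }|y|\in\mathcal G_t .
\end{equation}

The function $F(x)=|\mathcal G_t\cap[0,f_t(x)]|$ is Lipschitz, and for almost every $y$ we have
\[
\nabla F(Y_t(y))=\mathbf 1_{\mathcal G_t}(|y|)\,DY_t(y)^{-T}\frac y{|y|}.
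\]
By \eqref{eq:DY}, its Lipschitz constant is $\lesssim1$. Its oscillation over $Q_\beta(t)$ equals $|\mathcal G_t\cap J_\beta(t)|$, which is thus $\lesssim\ell_\beta$. It follows that
\begin{equation}\label{eq:radii}
\int_0^1\min\{\Gamma(t_+,s),1\}\dd s=\int_I\int_{\mathcal G_t}\partial_t\Gamma\dd s\dd t=\int_I\sum_\beta\frac{A_\beta}{\ell_\beta}|\mathcal G_t\cap J_\beta(t)|\dd t\lesssim\alpha .
\end{equation}
Let $\mathcal G=\mathcal G_{t_+}$ and $D=\{y:|y|\in\mathcal G\}$. Since $\Gamma$ is nondecreasing in time, \eqref{eq:DY} holds on $D$ for all $t\in I$. From \eqref{eq:radii} we obtain
\begin{equation}\label{eq:D}
|B_1\setminus D|+\int_D\Gamma(t_+,|y|)\dd y\lesssim\alpha .
\end{equation}

Writing $\psi(y)=\Psi(|y|)$, we now define $\phi$ by
\[
\phi(t,Y_t(y))=-\int_{\mathcal G\cap[|y|,\infty)}\Psi'(s)\dd s .
\]
This function is transported by $b$ and supported in $Y_t(\overline{B_1})$. Almost everywhere,
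\begin{equation}\label{eq:gradphi}
\nabla\phi(t,Y_t(y))=\mathbf 1_D(y)\,DY_t(y)^{-T}\nabla\psi(y),
\end{equation}
so the Lipschitz bound follows from \eqref{eq:DY}.

\medskip

\emph{Estimate in $H^1$.} We bound the integral of $|\nabla\phi(t)-\nabla\psi|^2$ over three regions separately.

For $y\in D$, we deduce from \eqref{eq:DY}, \eqref{eq:gradphi} and $|Y_t(y)-y|\le3g+\alpha$ that
\[
|\nabla\phi(t)-\nabla\psi|(Y_t(y))\lesssim g+\alpha+\Gamma(t_+,|y|).
\]
On $D$ the Jacobian is bounded and $\Gamma^2\le\Gamma$. By \eqref{eq:D}, the region $Y_t(D)$ thus contributes $\lesssim g^2+\alpha$.

Outside $Y_t(\overline{B_1})$, the function $\phi(t)$ vanishes. This region does not meet $B_{1-3g-\alpha}$, so $|\nabla\psi|\lesssim g+\alpha$ on it. Its contribution is $\lesssim g^2+\alpha$ as well.

On the remaining region $Y_t(\overline{B_1}\setminus D)$ the integrand is bounded, and we claim that its measure is $\lesssim\alpha$. Indeed, Gronwall's lemma shows that $|Y_t-Y_t^0|\le e^g\alpha$ on $\overline{B_1}$ and that $(Y_t^0)^{-1}$ is $e^g$-Lipschitz on $B_2$. Hence $Y_t(B_1)\subset Y_t^0(B_{1+e^{2g}\alpha})$. As $Y_t^0$ preserves measure, $|Y_t(B_1)|\le|B_1|+C\alpha$. On the other hand, \eqref{eq:DY} and \eqref{eq:D} give $|Y_t(D)|\ge|B_1|-C\alpha$. This proves the claim.

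The $H^1$ bound now follows from Poincar\'e's inequality. It implies $\int\phi(t)\dd y\ge\frac12$ if $c_*$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}. Part 2: The case $p<2$]
Here $2a=p-1$, and we prove \eqref{eq:goal} with $C_0=4$ at a given time $t_*$. We divide $[0,t_*]$ into $N$ consecutive intervals $I_n=[s_{n-1},s_n]$, on each of which $\int_{I_n}\|\nabla u\|_{L^p}\dd t\le\Lambda/N$.

\medskip

\emph{Choice of the scale.} We apply the splitting \eqref{eq:split} at almost every time. By Lemmas \ref{L3} and \ref{L4}, the three bounds
\begin{equation}\label{eq:scale}
2^k\int_0^T\|w^k\|_{L^2}\dd t\lesssim N^{-a},\qquad\int_0^T\nu^k\dd t\lesssim N^{-2a},\qquad\sum_{n=0}^N\|\omega_k[\rho(s_n)]\|_{L^2}^2\lesssim1
\end{equation}
hold on average over $k\in\{2N,\dots,3N-1\}$. Each left-hand side exceeds four times its average for at most a quarter of the indices. We may thus fix one $k$ for which all three bounds hold, and we set $r=2^{-k}$.

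\medskip

\emph{Localization along trajectories.} Let $Z_t$ be the flow of $S_ku$, which preserves the measure on $\T^d$. For a fixed point $x$, we pass to the moving frame
\[
\tilde\rho(t,y)=\rho(t,Z_t(x)+ry),\qquad(\tilde w,\tilde\jmath)(t,y)=\frac1r(w^k,j)(t,Z_t(x)+ry).
\]
We introduce the fields
\[
b_0(t,y)=\frac{S_ku(t,Z_t(x)+ry)-S_ku(t,Z_t(x))}r,\qquad v_Q(t,y)=\frac1r(\chi_Qu_l)(t,Z_t(x)+ry).
\]
The second definition applies at those times at which $Q\in\mathcal Q_l$ is $k$-strong and meets $Z_t(x)+B_{3r}$. At all other times we put $v_Q=0$. Only finitely many cubes occur. With $b=b_0+\sum_Qv_Q$, equation \eqref{eq:rho} becomes
\begin{equation}\label{eq:local}
\partial_t\tilde\rho+\div\big((b+\tilde w)\tilde\rho\big)=\div\tilde\jmath,\qquad\div(b+\tilde w)=0\qquad\text{in }B_3 .
\end{equation}

The field $b$ has the structure required for Lemma \ref{L5}, with
\[
G(t)=C\,M\nabla u(t,Z_t(x)),\qquad\ell_Q=2^{1+k-l},\qquad A_Q(t)=C\,2^{k-l}G_Q(t),
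\]
where $A_Q$ is replaced by zero whenever $v_Q$ is. Let $g_n(x)$ and $\alpha_n(x)$ be the values of $g$ and $\alpha$ on the interval $I_n$. By the maximal inequality, $\|g_n\|_{L^p}\lesssim1/N$. The points $z$ for which $z+B_{3r}$ meets a given cube form a set of measure $\lesssim r^d$, and therefore $\int_{\T^d}\sum_QA_Q(t)\dd x\lesssim\nu^k(t)$. With \eqref{eq:scale}, this gives
\begin{equation}\label{eq:budget}
\sum_{n=1}^N\int_{\T^d}(g_n^p+\alpha_n)\dd x\lesssim N^{1-p}=N^{-2a}.
\end{equation}
Let $E$ be the set of all $x\in\T^d$ such that $g_n(x),\alpha_n(x)\le c_*$ for every $n$. Chebyshev's inequality and \eqref{eq:budget} imply $|\T^d\setminus E|\lesssim N^{-2a}$.

\medskip

\emph{Estimate on one interval.} We follow the local means and oscillations
\[
m_n(x)=(\rho(s_n)*\psi_k)(Z_{s_n}(x))=\int\tilde\rho(s_n)\psi\dd y,\qquad o_n(x)=\omega_k[\rho(s_n)](Z_{s_n}(x)).
\]
Note that $m_0=0$ and $\|m_n\|_{L^2}\le1$. Let $x\in E$, and let $\phi$ be the function provided by Lemma \ref{L5} on $I_n$. It is an admissible test function in \eqref{eq:local}. This follows by mollification, because $\nabla\phi$ is bounded, $\partial_t\phi\in L^1L^\infty$, and the fluxes are integrable. Since constants may be subtracted from $\tilde\rho$ in \eqref{eq:local}, we obtain
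\[
\Big[\int(\tilde\rho-m_{n-1})\phi\dd y\Big]_{t=s_{n-1}}^{t=s_n}=\int_{I_n}\int\big((\tilde\rho-m_{n-1})\tilde w-\tilde\jmath\big)\cdot\nabla\phi\dd y\dd t .
\]
By the definition of the means, the left-hand side equals
\begin{multline*}
(m_n-m_{n-1})\int\phi(s_n)\dd y+\int(\tilde\rho(s_n)-m_n)(\phi(s_n)-\psi)\dd y\\
-\int(\tilde\rho(s_{n-1})-m_{n-1})(\phi(s_{n-1})-\psi)\dd y .
\end{multline*}
The bounds of Lemma \ref{L5} now yield an inequality in which $\phi$ no longer appears:
\begin{equation}\label{eq:inc}
|m_n-m_{n-1}|\lesssim(g_n+\sqrt{\alpha_n})(o_n+o_{n-1})+\int_{I_n}\int_{B_3}\Big(\big(|\tilde\rho|+|m_{n-1}|\big)|\tilde w|+|\tilde\jmath|\Big)\dd y\dd t .
\end{equation}

\medskip

\emph{Summation.} We sum \eqref{eq:inc} over $n$ and integrate over $E$. On $E$ we have $g_n^2\le g_n^p$. By the Cauchy--Schwarz inequality, \eqref{eq:budget} and \eqref{eq:scale}, the first terms contribute at most a constant times
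\[
\Big(\sum_{n=1}^N\int_E(g_n^2+\alpha_n)\dd x\Big)^{1/2}\Big(\sum_{n=0}^N\|o_n\|_{L^2}^2\Big)^{1/2}\lesssim N^{-a}.
\]
For fixed $t$ and $y$, the map $x\mapsto Z_t(x)+ry$ preserves measure. By the Cauchy--Schwarz inequality in $x$, the second terms thus contribute at most a constant times
\[
2^k\int_0^T\|w^k\|_{L^2}\dd t+2^k\|j\|_{L^1}\lesssim N^{-a}+2^{-N}.
\]
Hence $\int_E|m_N|\dd x\lesssim N^{-a}$. On the complement of $E$,
\[
\int_{\T^d\setminus E}|m_N|\dd x\le|\T^d\setminus E|^{1/2}\lesssim N^{-a}.
\]
We have shown that $\|\rho(t_*)*\psi_k\|_{L^1}=\|m_N\|_{L^1}\lesssim N^{-a}$. Since $k\ge2N$, estimate \eqref{eq:goal} follows from \eqref{eq:M2}.
\end{proof}

\section{Error estimates and their optimality. Proofs of Theorems \ref{T1} and \ref{T2}}\label{S4}

We now show that every stable and weakly consistent approximation converges at the asserted rate. For a bounded measurable map $\tilde\theta:[0,T]\to L^2(\T^d)$, we define the residual
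\[
\mathcal R(t,\zeta)=\int_{\T^d}(\tilde\theta(t)-\theta_0)\zeta\dd x-\int_0^t\int_{\T^d}\tilde\theta\,u\cdot\nabla\zeta\dd x\dd s .
\]

\begin{proposition}\label{P1}
Let $u$, $p$ and $a$ be as in Theorem \ref{T3}, and let $\eta\in(0,\frac12]$. Suppose that
\begin{equation}\label{eq:SC}
\|\tilde\theta(t)\|_{L^2}\le(1+\eta)\|\theta_0\|_{L^2},\qquad|\mathcal R(t,\zeta)|\le\eta\|\theta_0\|_{L^2}\|\zeta\|_{C^{d+2}}
\end{equation}
for all $t\in[0,T]$ and $\zeta\in C^\infty(\T^d)$. Then, for all $t\in[0,T]$ and $f\in X$,
\[
\|\tilde\theta(t)-\theta(t)\|_{L^2}\lesssim\frac{\|\theta_0\|_X}{|\log\eta|^a},\qquad\Big|\int_{\T^d}(\tilde\theta(t)-\theta(t))f\dd x\Big|\lesssim\frac{\|\theta_0\|_X\|f\|_X}{|\log\eta|^{2a}} .
\]
\end{proposition}

\begin{proof}
Let $\|\theta_0\|_X=1$, $e=\tilde\theta-\theta$ and $\mathcal E=\sup_t\|e(t)\|_{L^2}$. Since $\mathcal E\le3$, only small values of $\eta$ need to be considered. Let $n$ be the largest integer with $2^{(2d+3)n}\eta\le1$, and let $N=\lfloor n/(4C_0)\rfloor$. For small $\eta$, the integer $N$ is positive and comparable to $|\log\eta|$.

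We first put the error equation into the form \eqref{eq:rho}. Define
\[
\rho(t)=-\int_0^t\div\big((ue)*\psi_n\big)\dd s,\qquad j=u\rho-(ue)*\psi_n .
\]
Then $\rho$ is continuous in time and solves \eqref{eq:rho}. The residual of $\theta$ vanishes, so choosing periodized translates of $\psi_n$ in \eqref{eq:SC} gives
\begin{equation}\label{eq:close}
\|\rho(t)-e(t)*\psi_n\|_{L^\infty}\lesssim2^{(2d+2)n}\eta\le2^{-n}.
\end{equation}
Together with \eqref{eq:M1}, this implies $\|\rho\|_{L^\infty L^2}\lesssim\mathcal E+2^{-n}$ and $\|j\|_{L^1}\lesssim2^{-n/2}$. In particular, $2^{C_0N}\|j\|_{L^1}\lesssim2^{-N}$. Theorem \ref{T3}, combined with \eqref{eq:close} and \eqref{eq:M2}, yields
\[
\|e(t)*\psi_N\|_{L^1}\lesssim N^{-a}\mathcal E+2^{-N}.
\]
For $f\in X$ we have $\|f-f*\psi_N\|_{L^2}\lesssim N^{-p/2}\|f\|_X$. Because $a\le p/2$, it follows that
\begin{equation}\label{eq:weak}
\Big|\int_{\T^d}e(t)f\dd x\Big|\le\|e(t)*\psi_N\|_{L^1}\|f\|_{L^\infty}+\mathcal E\|f-f*\psi_N\|_{L^2}\lesssim\big(N^{-a}\mathcal E+2^{-N}\big)\|f\|_X .
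\end{equation}

As in the qualitative theory \cite{W,So}, conservation of the $L^2$ norm turns weak into strong convergence. By \eqref{eq:cons} and \eqref{eq:SC},
\[
\|e(t)\|_{L^2}^2=\|\tilde\theta(t)\|_{L^2}^2-\|\theta(t)\|_{L^2}^2-2\int_{\T^d}e(t)\theta(t)\dd x\le3\eta-2\int_{\T^d}e(t)\theta(t)\dd x .
\]
Lemma \ref{L1} allows us to take $f=\theta(t)$ in \eqref{eq:weak}. We find $\mathcal E^2\lesssim N^{-a}\mathcal E+2^{-N}$, and hence $\mathcal E\lesssim N^{-a}$. Inserting this bound into \eqref{eq:weak} gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\bar\theta^n=\mu\theta_h^n+(1-\mu)\theta_h^{n-1}$. Choosing $v=\bar\theta^n$ in \eqref{eq:scheme} and using \eqref{eq:G2}, we see that
\[
\|\theta_h^n\|_{L^2}^2-\|\theta_h^{n-1}\|_{L^2}^2+(2\mu-1)\|\theta_h^n-\theta_h^{n-1}\|_{L^2}^2\le0 .
\]
We may assume that $T$ is the last time node. We set $\tilde\theta(t_n)=\theta_h^n$, and $\tilde\theta=\bar\theta^n$ on $(t_{n-1},t_n)$. Then $\|\tilde\theta(t)\|_{L^2}\le\|\theta_0\|_{L^2}$ for all $t$, and all integrals in $\mathcal R$ extend over $\Omega$ only.

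Given $\zeta\in C^\infty(\T^d)$, let $\zeta_h$ be a minimizer in \eqref{eq:G1}. By \eqref{eq:G2}, \eqref{eq:scheme} and the choice of $\theta_h^0$, we have $\mathcal R(t_n,\zeta_h)=0$ for every $n$. For $t\in(t_{n-1},t_n)$, it follows that
\[
\mathcal R(t,\zeta_h)=\Big(\mu\int_{t_{n-1}}^{t_n}-\int_{t_{n-1}}^t\Big)\int_\Omega\bar\theta^nu\cdot\nabla\zeta_h\dd x\dd s,
\]
which is $\lesssim\tau\|\theta_0\|_{L^2}\|\zeta\|_{C^{d+2}}$ in absolute value. Furthermore, $|\mathcal R(t,\zeta-\zeta_h)|\lesssim h\|\theta_0\|_{L^2}\|\zeta\|_{C^{d+2}}$ by \eqref{eq:G1}. Thus \eqref{eq:SC} holds with $\eta=C(h+\tau)$. If $h+\tau$ is small, the theorem follows from Proposition \ref{P1}. Otherwise it follows from the $L^2$ bound.
\end{proof}

It remains to prove the lower bound. We run an exponential mixer in a small cube, and we average over the size and position of that cube.

\begin{proof}[Proof of Theorem \ref{T2}]
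We use the following construction of Alberti, Crippa and Mazzucato \cite{ACM1,ACM2}. For every $d\ge2$, there are a divergence-free field $U\in L^\infty((0,\infty);W^{1,\infty}(\R^d))$ and a solution $\Theta$ of the associated transport equation with a smooth datum $\Theta_0\ne0$. Both are supported in $(-\frac12,\frac12)^d$, and
\[
\|\Theta(s)\|_{\dot H^{-1}(\R^d)}\lesssim e^{-c_0s}\qquad\text{for all }s\ge0,
\]
with some $c_0>0$. For $\xi\in\R^d$ and any unit vector $\omega$, the Fourier transform satisfies
\begin{equation}\label{eq:FT}
|\widehat\Theta(s,\xi)|\lesssim(1+|\xi|)e^{-c_0s},\qquad\int_\R|\widehat\Theta(s,\lambda\omega)|^2\dd\lambda\lesssim1 .
\end{equation}
The first bound is obtained by testing with a cut-off plane wave. The second is Plancherel's theorem for the marginal of $\Theta(s)$ in the direction $\omega$, which is uniformly bounded and supported in a fixed interval.

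Let $s\ge1$, and define $\ell_0$ by $\ell_0^d=\varepsilon s^{-p}$ with a small $\varepsilon=\varepsilon(d,p)\le2^{-d}$. For $\ell\in[\ell_0,2\ell_0]$ and $z\in\T^d$, we consider the periodizations of
\[
u(t,x)=s\ell\,U\Big(st,\frac{x-z}\ell\Big),\qquad\theta(t,x)=\Theta\Big(st,\frac{x-z}\ell\Big).
\]
They solve \eqref{eq:T}. Since $\|u(t)\|_{W^{1,p}}\lesssim s\ell_0^{d/p}=\varepsilon^{1/p}$, condition \eqref{eq:u} holds with $T=\Lambda=1$ if $\varepsilon$ is small. The data are uniformly bounded in $L^\infty\cap W^{1,1}$, and hence in $X$.

The function $f_{\ell,z}=\theta(1)$ satisfies
\[
\|f_{\ell,z}\|_{L^2}^2=\ell^d\|\Theta_0\|_{L^2}^2,\qquad\widehat{f_{\ell,z}}(\xi)=\ell^de^{-2\pi i\xi\cdot z}\,\widehat\Theta(s,\ell\xi).
\]
By \eqref{eq:FT}, we have uniformly in $\xi\in\Z^d$ that
\[
\frac1{\ell_0}\int_{\ell_0}^{2\ell_0}|\widehat\Theta(s,\ell\xi)|^2\dd\ell\lesssim\min\Big\{(1+\ell_0|\xi|)^2e^{-2c_0s},\frac1{\ell_0|\xi|}\Big\}\lesssim e^{-2c_0s/3}.
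\]
Let $v_1,\dots,v_n$ be an orthonormal basis of $V$, and let $P$ be the orthogonal projection onto $V$. Parseval's identity in the variable $z$ gives
\begin{align*}
\frac1{\ell_0}\int_{\ell_0}^{2\ell_0}\int_{\T^d}\|Pf_{\ell,z}\|_{L^2}^2\dd z\dd\ell
&=\sum_{i=1}^n\sum_{\xi\in\Z^d}|\widehat{v_i}(\xi)|^2\,\frac1{\ell_0}\int_{\ell_0}^{2\ell_0}\ell^{2d}|\widehat\Theta(s,\ell\xi)|^2\dd\ell\\
&\lesssim n\,\ell_0^{2d}e^{-2c_0s/3}.
\end{align*}
If $s=C\log n$ with a large constant $C$, this is at most $\frac12\ell_0^d\|\Theta_0\|_{L^2}^2$. For some $\ell$ and $z$ we then have
\[
\dist_{L^2}(f_{\ell,z},V)^2\ge\tfrac12\ell_0^d\|\Theta_0\|_{L^2}^2\gtrsim(\log n)^{-p}.
\]
Dividing $\theta$ by a constant to achieve $\|\theta_0\|_X\le1$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM1} G.~Alberti, G.~Crippa, and A.~L. Mazzucato. Exponential self-similar mixing by incompressible flows. \emph{J. Amer. Math. Soc.}, 32:445--490, 2019.

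\bibitem{ACM2} G.~Alberti, G.~Crippa, and A.~L. Mazzucato. Loss of regularity for the continuity equation with non-Lipschitz velocity field. \emph{Ann. PDE}, 5:Paper No.~9, 2019.

\bibitem{BJ} F.~Ben Belgacem and P.-E. Jabin. Convergence of numerical approximations to non-linear continuity equations with rough force fields. \emph{Arch. Ration. Mech. Anal.}, 234:509--547, 2019.

\bibitem{BW} L.~Bouck and N.~J. Walkington. Asymptotic robustness of HDG schemes for the convection-diffusion equation. arXiv:2611.14329.

\bibitem{Bo} F.~Boyer. Analysis of the upwind finite volume method for general initial- and boundary-value transport problems. \emph{IMA J. Numer. Anal.}, 32:1404--1439, 2012.

\bibitem{BCK} E.~Bru\`e, M.~Colombo, and A.~Kumar. Sharp nonuniqueness in the transport equation with Sobolev velocity field. arXiv:2405.01670.

\bibitem{BN} E.~Bru\`e and Q.-H. Nguyen. Sharp regularity estimates for solutions of the continuity equation drifted by Sobolev vector fields. \emph{Anal. PDE}, 14:2539--2559, 2021.

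\bibitem{CJ} M.~Christ and J.-L. Journ\'e. Polynomial growth estimates for multilinear singular integral operators. \emph{Acta Math.}, 159:51--80, 1987.

\bibitem{CS} R.~Colombo and M.~Sorella. On the optimal uniqueness of signed solutions for the continuity equation with Sobolev velocity fields. arXiv:2612.02149.

\bibitem{CDL} G.~Crippa and C.~De Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.}, 616:15--46, 2008.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.

\bibitem{G} L.~Grafakos. \emph{Classical Fourier Analysis} and \emph{Modern Fourier Analysis}. Springer, third editions, 2014.

\bibitem{H} L.~Huysmans. The sharp well-posedness threshold for transport and applications to fluid equations. arXiv:2612.05928.

\bibitem{HS} L.~Huysmans and A.~R. Said. A unified approach to mixing and regularity for passive scalar transport by Sobolev vector fields. arXiv:2402.11642.

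\bibitem{JP} C.~Johnson and J.~Pitk\"aranta. An analysis of the discontinuous Galerkin method for a scalar hyperbolic equation. \emph{Math. Comp.}, 46:1--26, 1986.

\bibitem{L} F.~L\'eger. A new approach to bounds on mixing. \emph{Math. Models Methods Appl. Sci.}, 28:829--849, 2018.

\bibitem{MS} D.~Meyer and C.~Seis. Propagation of regularity for transport equations. A Littlewood--Paley approach. arXiv:2203.10860.

\bibitem{SS1} A.~Schlichting and C.~Seis. Convergence rates for upwind schemes with rough coefficients. \emph{SIAM J. Numer. Anal.}, 55:812--840, 2017.

\bibitem{SS2} A.~Schlichting and C.~Seis. Analysis of the implicit upwind finite volume scheme with rough coefficients. \emph{Numer. Math.}, 139:155--186, 2018.

\bibitem{SSS} A.~Seeger, C.~K. Smart, and B.~Street. Multilinear singular integral forms of Christ--Journ\'e type. \emph{Mem. Amer. Math. Soc.}, 257(1231), 2019.

\bibitem{Se} C.~Seis. A quantitative theory for the continuity equation. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 34:1837--1850, 2017.

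\bibitem{So} K.~Soga. Finite difference methods for linear transport equations. arXiv:2209.10594.

\bibitem{W} N.~J. Walkington. Convergence of the discontinuous Galerkin method for discontinuous solutions. \emph{SIAM J. Numer. Anal.}, 42:1801--1817, 2005.

\end{thebibliography}
\end{document}
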